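\documentclass[reqno,twoside,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\di}{\operatorname{div}}

\title[Sharp traces on convex surfaces]{Sharp traces of Sobolev functions on convex surfaces in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a nondegenerate Gaussian measure on a separable Banach space, and let $\rho$ be the Hausdorff--Gauss surface measure. For every open convex set $\cO$ and every $p\geq 1$ we show that the trace operator maps $W^{1,p}(\cO,\mu)$ into $L^p(\log L)^{(p-2)/2}(\partial\cO,\rho)$, and that this target is optimal. Thus in infinite dimensions all open convex sets admit $L^p$ traces if and only if $p\geq 2$.

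For smooth convex sets we determine the range of the trace operator. If $\cO$ is a ball in a Hilbert space and $S=\partial \cO$, the range is $(L^p(S,\rho),W^{1,p}(S,\rho))_{1-1/p,p}$ for $p>1$ and $L^1(S,\rho)$ for $p=1$. For other smooth convex sets a weighted summability condition has to be added.
\end{abstract}

\maketitle

\section{Introduction}

Consider a separable Banach space $X$ carrying a nondegenerate centered Gaussian measure $\mu$, with Cameron--Martin space $H$, and an open set $\cO\subset X$. We study the boundary values of the elements of $W^{1,p}(\cO,\mu)$, with respect to the surface measure $\rho$ of Feyel and de La Pradelle \cite{FP}.

This theory was founded by Celada and Lunardi \cite{CL} for sublevel sets $\cO=\{G<0\}$ such that, for some $\delta>0$,
\begin{equation}
\label{CLhyp}
G\in W^{2,q}(X,\mu),\qquad 1/|D_HG|_H\in L^q(\{|G|<\delta\},\mu)\qquad\text{for all } q>1 .
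\end{equation}
They proved that for $p>1$ the trace operator is bounded from $W^{1,p}(\cO,\mu)$ to $L^q(G^{-1}(0),\rho)$ if $q<p$, and they raised two problems. The first is the endpoint $q=p$, which they reached only under additional pointwise bounds on the derivatives of $G$. The second is the description of the range, which they found only for halfspaces. We solve the first problem for the class of all open convex sets, and the second for smooth convex sets.

Our starting point is the following inequality. If $\cO$ is open and convex and contains the ball $B(x_0,2R)$, then
\begin{equation}
\label{main}
R\int_{\partial\cO}u^2\,d\sigma\leq 2\int_{\cO}|D_Hu|_H^2\,d\mu+\log\frac{1}{\mu(B(x_0,R))}\int_{\cO}u^2\,d\mu .
\end{equation}
Here $\sigma$ is a surface measure attached to the norm of $X$, which dominates a multiple of $\rho$. More generally, Theorem \ref{th:convex} says that
\begin{equation}
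\label{embedding}
\Tr: W^{1,p}(\cO,\mu)\to L^p(\log L)^{(p-2)/2}(\partial\cO,\rho)
\end{equation}
is bounded for every $p\in[1,\infty)$, and that $\rho$ may be replaced by $\sigma$. The boundary is not assumed to have any regularity or nondegeneracy. In every infinite dimensional $X$ there is an open convex set for which \eqref{embedding} cannot be improved (Proposition \ref{pr:edges}), so $p\geq2$ is the exact range for $L^p$ traces on all open convex sets. Without convexity, \eqref{CLhyp} does not give the endpoint for any $p$, even up to logarithms (Proposition \ref{pr:graph}).

Suppose next that $\cO=\{G<0\}$ is bounded and $G$ is convex, with bounded and continuous second derivative. Setting $S=\partial\cO$, we prove in Theorem \ref{th:range} that
\begin{equation}
\label{rangeintro}
\Tr W^{1,p}(\cO,\mu)=\big(L^p(S,\rho),W^{1,p}(S,\rho)\big)_{1-1/p,p}\cap L^p\big(S,|D_HG|_H^{1-p}\rho\big),\qquad p>1,
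\end{equation}
and that $\Tr W^{1,1}(\cO,\mu)=L^1(S,\rho)$. The weighted space in \eqref{rangeintro} has no counterpart for bounded sets in $\R^n$, and in general it cannot be omitted (Example \ref{ex:faces}). For balls in Hilbert spaces it can, because of a Hardy inequality on the sphere. So Gagliardo's theorem \cite{Gag} holds for such balls in its usual interpolation form (Theorem \ref{th:ball}). For nonsmooth convex sets we obtain only \eqref{embedding}, not the range.

Let us compare with earlier work. Open convex sets have finite perimeter \cite{CLMN}, and Lipschitz functions can be integrated by parts on them \cite{AMM}. On the other hand, Sobolev functions on convex sets need not extend to $X$ \cite{BPS}. The closest results are those of Wang, Yu, Zhang, Zhang and Zhao \cite{WYZZZ}. They work in $\ell^2$, with $C^1$ boundaries and with a surface measure different from $\rho$. By means of auxiliary vector fields they obtain $L^p$ traces for $p\geq2$ on a class of convex sets containing the ellipsoids, and they show that for their measure this fails on balls if $p<2$. Moreover, balls and ellipsoids are now known to be extension domains \cite{WZZ,WYZZZ}. As explained in \cite[\S5.3]{CL}, this reduces the $L^p(\rho)$ estimate on a ball to a Hardy inequality on $X$. Hence what we claim as new for balls is the description of the range, rather than the $L^p$ estimate. To our knowledge, in infinite dimensions the range was not known for any bounded set.

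In $\R^n$, the field $V(x)=x$ gives an inequality similar to \eqref{main}, with $n$ in place of the logarithm (\cite{Liv}, \cite[Thm. 2.1]{HLRV}). We use instead $V(x)=x-T(x)$, where $T$ is the optimal transport of the Gaussian measure onto an inner subset of the domain. The bound for $\di V$ is the computation behind Talagrand's transportation inequality \cite{Tal,CE}, and optimal transport was applied to Euclidean trace inequalities in \cite{MV}. This part of the argument is in Sections \ref{sect:finite} and \ref{sect:traces}. In Section \ref{sect:range} we combine the gradient flow of $G$ with the trace method of real interpolation, which was used for halfspaces in \cite{CL}.

\section{Notation and preliminaries}

We assume $\dim X\geq2$ and refer to \cite{Boga} for Gaussian analysis. The covariance $Q:X^*\to H$ satisfies $\langle Q\ell,h\rangle_H=\ell(h)$, and $c_H$ is a constant such that $\|h\|\leq c_H|h|_H$. The measurable linear functional associated with $h\in H$ is $\hat h$. Given an orthonormal basis $\{v_k\}$ of $H$, the Gaussian divergence of $Y=\sum Y_kv_k$ is $\di Y=\sum(D_kY_k-\hat v_kY_k)$, and $L=\di D_H$. The symbol $D$ stands for the Fr\'echet derivative, and $\gamma$ for the standard Gaussian measure on a Euclidean space. We write $a\approx b$ if $C^{-1}a\leq b\leq Ca$.

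For $p\geq1$ and $\alpha\in\R$ let
$$\Phi_{p,\alpha}(t)=t^p\log^\alpha(e+t),\qquad t\geq0 .$$
The Zygmund space $L^p(\log L)^\alpha$ consists of the functions $f$ such that $\Phi_{p,\alpha}(|f|)$ is integrable. It is a quasi-Banach space, and a subset is bounded if and only if these integrals are bounded on it.

We shall use three known results.

(a) If $A\subset\R^m$ is open, convex and nonempty, there is a $1$-Lipschitz map $T:\R^m\to\overline A$, gradient of a convex function, that pushes $\gamma$ forward to $\gamma(\,\cdot\cap A)/\gamma(A)$ (\cite{Caf}, \cite[Thm. 1]{FGP}). It satisfies $\det DT(x)=\gamma(A)\,e^{(|T(x)|^2-|x|^2)/2}$ a.e. (\cite[Thm. 4.8]{Vil}).

(b) For $1\leq p<\infty$, the space $W^{1,p}(\R^m,\gamma)$ is embedded in $L^p(\log L)^{p/2}(\R^m,\gamma)$, with a constant independent of $m$ (\cite{CP}).

(c) If $G\in C^1(X)$ satisfies \eqref{CLhyp} and changes sign, then for every bounded Lipschitz $\varphi$ we have (\cite[Thm. 3.8, Prop. 4.1]{CL})
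\begin{align}
\int_{\{G<0\}}(D_k\varphi-\hat v_k\varphi)\,d\mu&=\int_{\{G=0\}}\varphi\,\frac{D_kG}{|D_HG|_H}\,d\rho, \label{parts}\\
\int_{\{G<0\}}(\langle D_H\varphi,D_HG\rangle_H+\varphi\,LG)\,d\mu&=\int_{\{G=0\}}\varphi\,|D_HG|_H\,d\rho, \label{green}\\
\lim_{\eps\to0^+}\frac1\eps\int_{\{-\eps<G<0\}}\varphi\,d\mu&=\int_{\{G=0\}}\frac{\varphi}{|D_HG|_H}\,d\rho. \label{density}
\end{align}

\subsection{Surface measures}
\label{sub:surface}

Let $F\subset H$ be a subspace with orthonormal basis $f_1,\dots,f_m$, $m\geq 2$, and let $\pi^Fx=\sum\hat f_i(x)f_i$. Then $\mu$ is the product of the measure $\gamma$ on $F$ and of the law $\mu_F$ of $x-\pi^Fx$. Let $\theta$ be the spherical Hausdorff measure of dimension $m-1$ on $(F,|\cdot|_H)$, weighted by the density of $\gamma$. For a Borel set $E$ put $E_x=\{y\in F:x+y\in E\}$ and
$$\rho^F(E)=\int\theta(E_x)\,\mu_F(dx),\qquad \rho(E)=\sup_F\rho^F(E).$$
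The measures $\rho^F$ increase with $F$, see \cite{FP,Feyel}.

From now on, except in \S\ref{sub:graphs}, $\cO$ is an open convex set with $\emptyset\neq\cO\neq X$. The boundary of an open convex set is $\mu$-negligible \cite[Prop. 9]{CLMN}. In particular $\partial(\cO+F)$, being invariant under translations by $F$, is $\mu_F$-negligible. For $x$ outside this set, $(\partial\cO)_x=\partial(\cO_x)$. Since the Gaussian perimeters of the convex subsets of $F$ are uniformly bounded, $\rho^F(\partial\cO)<\infty$.

Let $\nu^F(x+y)\in F$ be the exterior unit normal to $\cO_x$ at $y$. The divergence theorem on the sections gives
\begin{equation}
\label{sections}
\int_\cO\di Y\,d\mu=\int_{\partial\cO}\langle Y,\nu^F\rangle_H\,d\rho^F
\end{equation}
for all bounded Lipschitz $Y:X\to F$. We define a measure on $\partial\cO$ by
$$\sigma^F=\|\nu^F\|_*\,\rho^F,\qquad\text{where}\quad \|\nu\|_*=\sup\{\langle\nu,h\rangle_H:\ h\in F,\ \|h\|\leq1\}.$$
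By \eqref{sections} and the density of Lipschitz maps in $L^1(\partial\cO,\rho^F;F)$, for every bounded Lipschitz $\psi\geq0$ we have
\begin{equation}
\label{dual}
\int_{\partial\cO}\psi\,d\sigma^F=\sup\Big\{\int_\cO\di Y\,d\mu:\ Y:X\to F\text{ Lipschitz},\ \|Y\|\leq\psi\Big\}.
\end{equation}
Hence $\sigma^F$ increases with $F$, and $\sigma:=\sup_F\sigma^F$ is a Borel measure. Since $\|\nu^F\|_*\geq1/c_H$,
\begin{equation}
\label{rhosigma}
\rho\leq c_H\,\sigma\quad\text{on }\partial\cO .
\end{equation}
In the situation of (c), comparing \eqref{parts} with \eqref{sections} gives $\sigma=\|DG\|_{X^*}|D_HG|_H^{-1}\rho$.

By the Hahn--Banach theorem and separability, there are $\ell_i\in X^*\setminus\{0\}$ and $t_i\in\R$ such that $\overline\cO=\bigcap_i\{\ell_i\leq t_i\}$. The polyhedra
$$\cO_n=\{x:\ \ell_i(x)<t_i\text{ for }i\leq n\}$$
contain $\cO$, and $\mu(\cO_n\setminus\cO)\to0$. If $F$ contains $Q\ell_1,\dots,Q\ell_n$, then $\ell_1,\dots,\ell_n$ vanish $\mu_F$-a.e. Therefore $(\cO_n)_x=\cO_n\cap F$ for $\mu_F$-a.e. $x$.

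\subsection{Sobolev spaces on open sets}

As in \cite{CL}, $W^{1,p}(\cO,\mu)$ is the domain of the closure in $L^p(\cO,\mu)$ of the operator $D_H$, defined on Lipschitz functions. Since $\cO$ is open, $D_H$ is closable for every $p\in[1,\infty)$. To see this, integrate by parts in the directions $Q\ell$, $\ell\in X^*$, against Lipschitz functions whose supports are bounded and at positive distance from $X\setminus\cO$. Lipschitz functions on $X$ belong to $W^{1,p}(X,\mu)$, so the restrictions of the smooth cylindrical functions are dense in $W^{1,p}(\cO,\mu)$. We denote the norm of this space by $\|\cdot\|_{1,p}$.

\section{Dimension free estimates}
\label{sect:finite}

In this section the space is $\R^m$, and $\di V=\tr DV-\langle x,V\rangle$.

\begin{Lemma}
\label{le:field}
Let $A\subset\R^m$ be open and convex, with $\gamma(A)\geq e^{-\kappa}$. There is a Lipschitz map $V:\R^m\to\R^m$ such that $x-V(x)\in\overline A$ for all $x$ and, almost everywhere, $DV$ is symmetric and
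\begin{equation}
\label{divV}
0\leq DV\leq I,\qquad \di V\leq\kappa-\tfrac12|V|^2 .
\end{equation}
\end{Lemma}
\begin{proof}
Let $V(x)=x-T(x)$, with $T$ as in (a). Then $DT$ is symmetric and $0\leq DT\leq I$. Applying $1-\lambda\leq-\log\lambda$ to its eigenvalues, we get
$$\tr DV\leq-\log\det DT\leq\kappa+\tfrac12(|x|^2-|x-V|^2)=\kappa+\langle x,V\rangle-\tfrac12|V|^2 .\qedhere$$
\end{proof}

\begin{Proposition}
\label{pr:finite}
Let $A,K\subset\R^m$ be open and convex, with $\gamma(A)\geq e^{-\kappa}$. Let $U$ be a compact set such that $0\in U$ and $A+U\subset K$. Define $\theta_U=(\max_{h\in U}\langle h,\nu\rangle)\,\theta$ on $\partial K$, where $\nu$ is the exterior unit normal. Then for every bounded Lipschitz $u$
\begin{equation}
\label{fin2}
\int_{\partial K}u^2\,d\theta_U\leq\int_K(2|\nabla u|^2+\kappa u^2)\,d\gamma ,
\end{equation}
and for $1\leq p<2$
\begin{equation}
\label{finp}
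\int_{\partial K}\Phi_{p,(p-2)/2}(|u|)\,d\theta_U\leq\int_K\big(8|\nabla u|^p+(4\kappa+2)|u|^p\big)\,d\gamma+2\kappa e^{\kappa/2}.
\end{equation}
\end{Proposition}
\begin{proof}
Let $V$ be given by Lemma \ref{le:field}. For $x\in\partial K$ and $h\in U$, the point $x-V(x)+h$ lies in $\overline K$. Hence $\langle V(x),\nu(x)\rangle\geq\langle h,\nu(x)\rangle$. The divergence theorem then yields
\begin{equation}
\label{basic}
\int_{\partial K}\psi\,d\theta_U\leq\int_K\di(\psi V)\,d\gamma
\end{equation}
for every locally Lipschitz $\psi\geq0$ with $\psi+|\nabla\psi|\leq Ce^{|x|^2/3}$. Take $\psi=u^2$. Then \eqref{fin2} follows from \eqref{divV} and from $2|u||\nabla u||V|\leq2|\nabla u|^2+u^2|V|^2/2$.

Now let $1\leq p<2$ and $s=(1+|V|^2)^{1/2}$. Since $DV\geq0$, we have $\langle\nabla s^{p-2},V\rangle\leq0$, and so
$$\di(|u|^ps^{p-2}V)\leq p(|u|s)^{p-1}|\nabla u|+|u|^ps^{p-2}\big(\kappa+\tfrac12-\tfrac12s^2\big).$$
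By Young's inequality, the first term on the right is at most $\frac12|u|^ps^p+2|\nabla u|^p$. Therefore
\begin{equation}
\label{weighted}
\int_{\partial K}|u|^ps^{p-2}\,d\theta_U\leq\int_K\big(2|\nabla u|^p+(\kappa+\tfrac12)|u|^p\big)\,d\gamma .
\end{equation}
The function $\psi=e^{|V|^2/8}$ is admissible in \eqref{basic}, because $|V(x)|\leq|V(0)|+|x|$. Since $DV\leq I$, we have $\di(\psi V)\leq\psi\,(\kappa-|V|^2/4)\leq\kappa e^{\kappa/2}$. Hence
\begin{equation}
\label{tail}
\int_{\partial K}e^{s^2/8}\,d\theta_U\leq2\kappa e^{\kappa/2}.
\end{equation}
Distinguishing the cases $t>e^{s^2/16}$ and $t\leq e^{s^2/16}$, we find $\Phi_{p,(p-2)/2}(t)\leq4t^ps^{p-2}+e^{s^2/8}$. So \eqref{weighted} and \eqref{tail} imply \eqref{finp}.
\end{proof}

\section{Traces on convex surfaces}
\label{sect:traces}

The first lemma is a standard consequence of the contraction theorem. The second one lets us raise the exponent in a trace inequality.

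\begin{Lemma}
\label{le:logsob}
For $1\leq p<\infty$ there is $C$ such that $\int_\cO\Phi_{p,p/2}(|u|)\,d\mu\leq C$ whenever $\|u\|_{1,p}\leq1$.
\end{Lemma}
\begin{proof}
By Fatou's lemma we may assume that $u$ is smooth and cylindrical. For large $n$, its Sobolev norm on $\cO_n$ is at most $2$. Choose $F$ so large that $u$ and $\ell_1,\dots,\ell_n$ depend only on $\pi^Fx$, and let $T$ be the map of (a) for $A=\cO_n\cap F$. The norm of $u\circ T$ in $W^{1,p}(F,\gamma)$ is at most $2\mu(\cO)^{-1/p}$. Applying (b) to $u\circ T$, we bound $\int_{\cO_n}\Phi_{p,p/2}(|u|)\,d\mu$ by a constant that depends only on $p$ and $\mu(\cO)$.
\end{proof}

\begin{Lemma}
\label{le:raise}
Let $1\leq q<p$, and let $\tau$ be a Borel measure on $\partial\cO$ such that $\|v\|_{L^q(\tau)}\leq C\|v\|_{1,q}$ for all bounded Lipschitz $v$. Then $\int\Phi_{p,(p-q)/2}(|u|)\,d\tau\leq C'$ for all bounded Lipschitz $u$ with $\|u\|_{1,p}\leq1$.
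\end{Lemma}
\begin{proof}
The function $v=\Phi_{p,(p-q)/2}(|u|)^{1/q}$ is bounded and Lipschitz. By Young's inequality,
$$v^q+|D_Hv|_H^q\leq C\big(|u|\log^{1/2}(e+|u|)\big)^{p-q}\big(|u|^q+|D_Hu|_H^q\big)\leq C\big(\Phi_{p,p/2}(|u|)+|D_Hu|_H^p\big).$$
So $\|v\|_{1,q}\leq C$, by Lemma \ref{le:logsob}.
\end{proof}

\begin{Theorem}
\label{th:convex}
Let $\cO$ be any open convex set with $\emptyset\neq\cO\neq X$, and let $1\leq p<\infty$. The measures $\rho$ and $\sigma$ are finite on $\partial\cO$. The map $u\mapsto u_{|\partial\cO}$, defined on Lipschitz functions, has a unique bounded extension
$$\Tr:W^{1,p}(\cO,\mu)\to L^p(\log L)^{(p-2)/2}(\partial\cO,\sigma),$$
and the same holds with $\rho$ in place of $\sigma$. In particular, for $p\geq2$ the trace operator is bounded into $L^p(\partial\cO,\sigma)$ and into $L^p(\partial\cO,\rho)$. If $B(x_0,2R)\subset\cO$, then \eqref{main} holds for all $u\in W^{1,2}(\cO,\mu)$.
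\end{Theorem}
\begin{proof}
Let $B(x_0,2R)\subset\cO$ and $\kappa=-\log\mu(B(x_0,R))$. Fix $p\in[1,2]$ and a bounded Lipschitz function $u$, and set $\psi=\Phi_{p,(p-2)/2}(|u|)$. Fix also $F$ and a Lipschitz map $Y:X\to F$ with $\|Y\|\leq\psi$. Define
$$F_n=F+\operatorname{span}\{Q\ell_1,\dots,Q\ell_n\},\qquad K=\cO_n\cap F_n,$$
$$U=\{h\in F_n:\|h\|\leq R\},\qquad A=\{y\in F_n:\ y+U\subset K\}.$$
The set $A$ is open and convex in $F_n$. If $z\in B(x_0,R)$, then $z+U\subset\cO_n$. Since $\ell_i(z)=\ell_i(\pi^{F_n}z)$ a.e. for $i\leq n$, we get $\pi^{F_n}z\in A$ for a.e. such $z$. Thus $\gamma(A)\geq e^{-\kappa}$.

For $\mu_{F_n}$-a.e. $x$, the section of $\cO_n$ is $K$. Hence
$$R\int_{\cO_n}\di Y\,d\mu=R\int\!\!\int_{\partial K}\langle Y(x+y),\nu(y)\rangle_H\,\theta(dy)\,\mu_{F_n}(dx)\leq\int\!\!\int_{\partial K}\psi(x+y)\,\theta_U(dy)\,\mu_{F_n}(dx).$$
We apply Proposition \ref{pr:finite} to the functions $u(x+\cdot)$, whose gradients are the projections of $D_Hu$ on $F_n$. For $p<2$ we obtain
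$$R\int_{\cO_n}\di Y\,d\mu\leq\int_{\cO_n}\big(8|D_Hu|_H^p+(4\kappa+2)|u|^p\big)\,d\mu+2\kappa e^{\kappa/2}.$$
Let $n\to\infty$, take the supremum over $Y$ using \eqref{dual}, and then take the supremum over $F$. This gives
$$R\int_{\partial\cO}\Phi_{p,(p-2)/2}(|u|)\,d\sigma\leq\int_\cO\big(8|D_Hu|_H^p+(4\kappa+2)|u|^p\big)\,d\mu+2\kappa e^{\kappa/2}.$$
For $p=2$, the same argument with \eqref{fin2} gives \eqref{main}. Taking $u=1$ shows that $\sigma$ is finite. For $p>2$ we use \eqref{main} and Lemma \ref{le:raise} with $q=2$.

So for every $p$ the restriction map is bounded on the bounded Lipschitz functions, and it extends by density. Truncation shows that $\Tr u=u_{|\partial\cO}$ for unbounded Lipschitz $u$ too. The statements about $\rho$ follow from \eqref{rhosigma}.
\end{proof}

\section{The range of the trace operator}
\label{sect:range}

In this section we make the following assumption.

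\begin{Hypothesis}
\label{hyp}
$\cO=\{G<0\}$, where $\emptyset\neq\cO\neq X$ and
\begin{enumerate}
\item $G\in C^2(X)$ is convex and $D^2G$ is bounded;
\item $\|DG(x)\|_{X^*}$ and $|DG(x)x|$ are bounded on $\cO$.
\end{enumerate}
\end{Hypothesis}

Condition (2) follows from (1) if $\cO$ is bounded. We set
$$S=\partial\cO=G^{-1}(0),\qquad Z=D_HG,\qquad w=|Z|_H .$$
The map $Z:X\to H$ is $C^1$, with bounded derivative. The function $w$ is Lipschitz, it is bounded on $\overline\cO$, and it is positive and $C^1$ on $\{G>\inf G\}$. The nonnegative form $D_H^2G(x)$ has trace $\int_X D^2G(x)(z,z)\,\mu(dz)\leq C$. Hence $G\in W^{2,q}(X,\mu)$ for all $q$, and $LG(x)=\tr D^2_HG(x)-DG(x)x$ is bounded on $\cO$.

Multiplying $G$ by a small positive constant, we may assume that for some $\delta>0$
$$\{G<-2\delta\}\neq\emptyset,\qquad w^2\leq\delta\ \text{ on }\overline\cO .$$

\begin{Lemma}
\label{le:hardy}
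There is $c>0$ such that $e^{c/w^2}$ is integrable on $\{G\geq-\delta\}$. In particular \eqref{CLhyp} holds. Moreover, for $1\leq p<\infty$,
\begin{equation}
\label{hardy}
\int_{\{-\delta\leq G<0\}}\frac{|u|^p}{w^p}\,d\mu\leq C\|u\|_{1,p}^p,\qquad u\in W^{1,p}(\cO,\mu).
\end{equation}
\end{Lemma}
\begin{proof}
The set $A=\{G<-2\delta\}$ has positive measure. Let $G(x)\geq-\delta$ and $x=a+h$, with $a\in A$ and $h\in H$. By convexity, $-2\delta>G(a)\geq-\delta-w(x)|h|_H$, so $|h|_H>\delta/w(x)$. The Gaussian isoperimetric inequality \cite[Thm. 4.3.3]{Boga} now gives
$$\mu\{G\geq-\delta,\ w\leq\eps\}\leq Ce^{-\delta^2/(4\eps^2)},$$
and the first statement follows. According to whether $|u|^p$ exceeds $e^{c/(2w^2)}$ or not, we have $|u|^pw^{-p}\leq C\Phi_{p,p/2}(|u|)$ or $|u|^pw^{-p}\leq Ce^{c/w^2}$. So \eqref{hardy} follows from Lemma \ref{le:logsob}.
\end{proof}

Let $\Psi_t$ be the flow of $-Z$. It is defined for all $t\in\R$ and is of class $C^1$. By the variational equation and Gronwall's lemma, $D\Psi_t(x)$ is an invertible operator both on $X$ and on $H$. In both spaces it is bounded, together with its inverse, uniformly for $x\in X$ and $|t|\leq1$. From $Z(\Psi_tx)=D\Psi_t(x)Z(x)$ we get
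\begin{equation}
\label{wflow}
w(\Psi_tx)\approx w(x),\qquad |t|\leq1 .
\end{equation}
Since $\frac{d}{dt}G(\Psi_tx)=-w(\Psi_tx)^2$, the map $(t,y)\mapsto\Psi_ty$ is a bijection from $(0,1)\times S$ onto the open set
$$\cC=\{x\in\cO:\ G(\Psi_{-1}x)>0\}\subset\{-\delta\leq G<0\}.$$

\begin{Lemma}
\label{le:collar}
For every Borel function $f\geq0$,
$$\int_\cC f\,d\mu\approx\int_S\int_0^{w(y)}f(\Psi_{s/w(y)}y)\,ds\,\rho(dy).$$
\end{Lemma}
\begin{proof}
Let first $f\geq 0$ be smooth and cylindrical, and set
$$I(t)=\int_\cO f\circ\Psi_t\,d\mu,\qquad b(t)=\int_S(f\circ\Psi_t)\,w\,d\rho .$$
Since $\partial_t(f\circ\Psi_t)=-\langle D_H(f\circ\Psi_t),Z\rangle_H$, formula \eqref{green} gives $|I'+b|\leq MI$ for $t\geq0$, where $M=\sup_\cO|LG|$. Integrating, we obtain
$$e^{-M}\int_0^1b\,dt\leq I(0)\leq e^M\Big(I(1)+\int_0^1b\,dt\Big).$$
Each term is the integral of $f$ with respect to a finite Borel measure, so these inequalities hold for all Borel $f\geq0$. If $f$ vanishes outside $\cC$, then $I(1)=0$, because $\Psi_1(\cO)\cap\cC=\emptyset$. It remains to substitute $s=tw(y)$.
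\end{proof}

For $y\in S$ let $P_y$ be the orthogonal projection of $H$ onto $Z(y)^\perp$. The tangential gradient of $g\in C^1_b(X)$ is $\nabla_Sg(y)=P_yD_Hg(y)$.

Fix a smooth $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Let $\cV_0$ be the space of finite sums
$$v(s,y)=\sum_j\alpha_j(s)g_j(y),\qquad \alpha_j\in C_c^\infty([0,\infty)),\quad g_j\in C^1_b(X).$$
Let $\eta\in C^1([0,\infty))$ vanish near $0$, with $N_\eta:=\sup_\lambda(|\eta(\lambda)|+\lambda|\eta'(\lambda)|)<\infty$. For $v\in\cV_0$ we define a function on $\cO$ by
$$E_\eta v(\Psi_ty)=\eta(w(y))\,\chi(t)\,v(tw(y),y)\quad(0<t<1,\ y\in S),\qquad E_\eta v=0\ \text{ on }\cO\setminus\cC .$$

\begin{Lemma}
\label{le:ext}
Let $1\leq p<\infty$. The function $E_\eta v$ is Lipschitz, its trace is $\eta(w)v(0,\cdot)$, and
\begin{equation}
\label{ext}
\|E_\eta v\|_{1,p}^p\leq CN_\eta^p\int_{S\cap\{w\in\operatorname{supp}\eta\}}\int_0^{w}\Big(\frac{|v|^p}{w^p}+|\partial_sv|^p+|\nabla_Sv|_H^p\Big)\,ds\,d\rho ,
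\end{equation}
with $C$ independent of $v$ and $\eta$. Moreover, $\nabla_S$ is a well defined and closable operator from $L^p(S,\rho)$ to $L^p(S,\rho;H)$.
\end{Lemma}
\begin{proof}
By the implicit function theorem applied to $G(\Psi_{-t}x)=0$, the coordinates $t=t(x)$ and $y=y(x)$ are $C^1$ on $\cC$. With $J=D\Psi_{-t}(x)$, their derivatives are
$$Dt(x)h=-\frac{DG(y)Jh}{w(y)^2},\qquad Dy(x)h=Jh+(Dt(x)h)Z(y),\qquad h\in X .$$
They are bounded where $w(y)$ is bounded away from $0$. The support of $E_\eta v$ in $\cO$ lies in the relatively closed set $\{x\in\cO:G(\Psi_{-1/2}x)\geq0\}\subset\cC$. So $E_\eta v$ is $C^1$ with bounded derivative on the convex set $\cO$, and hence it is Lipschitz. Letting $t\to0$ gives its boundary values.

For $h\in H$ the formulae above give
$$|D_Ht|_H\leq C/w(y),\qquad Dy(x)h=P_yJh .$$
Consequently the $H$-gradients of $w(y(x))$ and of $t(x)w(y(x))$ are bounded, and $D_H(g\circ y)=J^*\nabla_Sg(y)$, where the adjoint is taken in $H$. Recalling that $w$ is bounded on $S$, we get
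$$|E_\eta v|+|D_HE_\eta v|_H\leq CN_\eta\Big(\frac{|v|}{w}+|\partial_sv|+|\nabla_Sv|_H\Big)(tw(y),y).$$
The left hand side vanishes if $w(y)\notin\operatorname{supp}\eta$. So \eqref{ext} follows from Lemma \ref{le:collar}.

Finally, let $g_n\in C^1_b(X)$ be such that $g_n\to0$ and $\nabla_Sg_n\to\Theta$ in $L^p(\rho)$. The functions $u_n=\eta(w(y))\chi(t)g_n(y)$ are of the form $E_\eta v_n$. By Lemma \ref{le:collar}, $u_n\to0$ and $D_Hu_n\to\eta(w(y))\chi(t)J^*\Theta(y)$ in $L^p(\cO,\mu)$. The last function vanishes a.e., since $D_H$ is closable. As $J$ is invertible and $\eta$ is arbitrary, $\Theta=0$ $\rho$-a.e. Constant sequences show that $\nabla_Sg$ depends only on the class of $g$ in $L^p(S,\rho)$.
\end{proof}

We denote by $W^{1,p}(S,\rho)$ the domain of the closure of $\nabla_S$, and we set
$$\cV_p=W^{1,p}\big(0,\infty;L^p(S,\rho)\big)\cap L^p\big(0,\infty;W^{1,p}(S,\rho)\big),\qquad T_p=\{v(0):\ v\in\cV_p\},$$
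with the quotient norm on $T_p$. The space $\cV_0$ is dense in $\cV_p$. Indeed, by reflection, mollification and truncation in $s$, the space $C_c^\infty([0,\infty);W^{1,p}(S,\rho))$ is dense, and its elements are $C^1$ limits of elements of $\cV_0$. By the trace method \cite[\S1.8.2]{Tr},
$$T_p=\big(L^p(S,\rho),W^{1,p}(S,\rho)\big)_{1-1/p,p},\qquad 1<p<\infty .$$
For $p=1$ we have $T_1=L^1(S,\rho)$. In fact, for $g\in C^1_b(X)$ the norm of $(1-s/\eps)_+\,g$ in $\cV_1$ tends to $\|g\|_{L^1(\rho)}$ as $\eps\to0$, and $C_b^1(X)$ is dense in $L^1(S,\rho)$.

Every $v\in\cV_p$ is absolutely continuous in $s$ for $\rho$-a.e. $y$. By H\"older's inequality, $\rho$-a.e. on $S$ we have
\begin{align}
\int_0^w\frac{|v|^p}{w^p}\,ds&\leq2^{p-1}\Big(\frac{|v(0)|^p}{w^{p-1}}+\int_0^w|\partial_sv|^p\,ds\Big), \label{one}\\
\frac{|v(0)|^p}{w^{p-1}}&\leq2^{p-1}\int_0^w\Big(\frac{|v|^p}{w^p}+|\partial_sv|^p\Big)\,ds. \label{two}
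\end{align}

\begin{Theorem}
\label{th:range}
Let Hypothesis \ref{hyp} hold and let $1\leq p<\infty$. Then $\Tr$ is bounded from $W^{1,p}(\cO,\mu)$ onto the Banach space $T_p\cap L^p(S,w^{1-p}\rho)$. Thus \eqref{rangeintro} holds for $p>1$, and the range is $L^1(S,\rho)$ for $p=1$.
\end{Theorem}
\begin{proof}
{\em Step 1: boundedness.} Let $u$ be smooth and cylindrical. For $s>0$ and $y\in X$ set
$$v(s,y)=\chi(s/w(y))\,u(\Psi_{s/w(y)}y),$$
with $v=0$ where $w(y)\leq2s$. For each $s>0$ we have $v(s,\cdot)\in C^1_b(X)$. On the support of $v$ we have $|D_H(s/w)|_H\leq Cs/w^2\leq C/w$. Using this and \eqref{wflow}, we get for $y\in S$ and $s<w(y)$
$$\frac{|v|}{w(y)}+|\partial_sv|+|\nabla_Sv|_H\leq C\Big(\frac{|u|}{w}+|D_Hu|_H\Big)(\Psi_{s/w(y)}y).$$
By Lemma \ref{le:collar} and \eqref{hardy},
$$\int_S\int_0^w\Big(\frac{|v|^p}{w^p}+|\partial_sv|^p+|\nabla_Sv|_H^p\Big)\,ds\,d\rho\leq C\|u\|_{1,p}^p .$$
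So $v\in\cV_p$, and $v(0)=u_{|S}$. Taking \eqref{two} into account, the norm of $u_{|S}$ in $T_p\cap L^p(S,w^{1-p}\rho)$ is at most $C\|u\|_{1,p}$. The estimate extends to $W^{1,p}(\cO,\mu)$ by density.

{\em Step 2: surjectivity.} For fixed $\eta$, the function $1/w$ is bounded on $\{w\in\operatorname{supp}\eta\}$. Hence $E_\eta$ extends to a bounded operator from $\cV_p$ to $W^{1,p}(\cO,\mu)$. The extension still satisfies \eqref{ext} and $\Tr E_\eta v=\eta(w)v(0)$.

Let $f\in T_p\cap L^p(S,w^{1-p}\rho)$, and choose $v\in\cV_p$ with $v(0)=f$. By \eqref{one}, the integral in \eqref{ext} is finite when taken over the whole of $S$. Set
\begin{equation}
\label{etak}
\eta_k(\lambda)=1-\chi(k\lambda).
\end{equation}
The numbers $N_{\eta_k}$ are bounded, and for $k>j$ the function $\eta_k-\eta_j$ is supported in $[0,1/j]$. Since $w>0$ on $S$, estimate \eqref{ext} with $\eta=\eta_k-\eta_j$ and dominated convergence show that $(E_{\eta_k}v)$ is a Cauchy sequence in $W^{1,p}(\cO,\mu)$. Its limit has trace $\lim_k\eta_k(w)f=f$.
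\end{proof}

The case $p=1$ and Lemma \ref{le:raise} improve \eqref{embedding} for smooth sets. Logarithmic trace inequalities of this kind were studied in $\R^n$ in \cite{FeoP}.

\begin{Corollary}
Under Hypothesis \ref{hyp}, for every $p\in[1,\infty)$ the trace operator is bounded from $W^{1,p}(\cO,\mu)$ to $L^p(\log L)^{(p-1)/2}(S,\rho)$.
\end{Corollary}

\section{Examples}

\subsection{Convex sets with sharp edges}

We show that Theorem \ref{th:convex} is optimal, already for the smaller measure $\rho$.

\begin{Proposition}
\label{pr:edges}
If $\dim X=\infty$, there is a symmetric open convex set $\cO$ with the following property. For each $p\geq1$ there are Lipschitz functions $u_n$, bounded in $W^{1,p}(\cO,\mu)$, such that
$$\int_{\partial\cO}\Phi(\lambda|u_n|)\,d\rho\to\infty$$
for every $\lambda>0$ and every nondecreasing $\Phi\geq0$ with $\lim_{t\to\infty}\Phi(t)/\Phi_{p,(p-2)/2}(t)=\infty$. In particular, for $p<2$ some element of $W^{1,p}(\cO,\mu)$ has trace outside $L^p(\partial\cO,\rho)$.
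\end{Proposition}
\begin{proof}
Let $\xi_0,\xi_1,\ldots\in X^*$ be orthonormal in $L^2(X,\mu)$, and let $R_n\geq\max\{n+2,\|\xi_n\|_{X^*}\}$. The set
$$\cO=\Big\{|\xi_0|+\sup_{n\geq1}\frac{|\xi_n|}{R_n}<1\Big\}$$
is the open unit ball of a continuous seminorm. Define
$$u_n=M_n\big(2-R_n(R_n-\xi_n)\big)_+,\qquad M_n^p=R_n^{3-p}e^{R_n^2/2}.$$
On $\cO\cap\{u_n\neq0\}$ we have $R_n-2/R_n<\xi_n<R_n$ and $|\xi_0|<2/R_n^2$. So this set has measure at most $CR_n^{-3}e^{-R_n^2/2}$. On it, $u_n\leq2M_n$ and $|D_Hu_n|_H\leq M_nR_n$. Hence $\|u_n\|_{1,p}\leq C$.

Let $F=\operatorname{span}\{Q\xi_0,Q\xi_n\}$. The set of the $x$ such that $|\xi_k(x)|\leq R_k/2$ for all $k\neq0,n$ has $\mu_F$-measure at least $\prod_{k\geq1}\gamma([-R_k/2,R_k/2])>0$. For such $x$, the section $(\partial\cO)_x$ contains the segment
$$\{R_n-1/R_n\leq\xi_n\leq R_n,\ \ \xi_0=1-\xi_n/R_n\},$$
on which $u_n\geq M_n$. Since $\log M_n\approx R_n^2$ for large $n$,
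$$\rho(\partial\cO\cap\{u_n\geq M_n\})\geq cR_n^{-1}e^{-R_n^2/2}=cM_n^{-p}R_n^{2-p}\geq\frac{c'}{\Phi_{p,(p-2)/2}(M_n)} .$$
This proves the first statement. The second follows from it, with $\Phi(t)=t^p$, and from the closed graph theorem.
\end{proof}

\subsection{Regions below graphs}
\label{sub:graphs}

The next example shows that the restriction $q<p$ in \cite{CL} is necessary under the sole assumption \eqref{CLhyp}.

\begin{Proposition}
\label{pr:graph}
Let $\xi_1,\xi_2\in X^*$ be orthonormal in $L^2(X,\mu)$, and let $G=\xi_2-\sin(e^{\xi_1})$. Then $G$ satisfies \eqref{CLhyp}, but there are no $p\geq1$ and $\alpha\in\R$ such that the trace operator is bounded from $W^{1,p}(\{G<0\},\mu)$ to $L^p(\log L)^\alpha(G^{-1}(0),\rho)$.
\end{Proposition}
\begin{proof}
We have $|D_HG|_H\geq1$, and $e^{\xi_1}\in L^q(X,\mu)$ for all $q$. So \eqref{CLhyp} holds. Let $\zeta\in C_c^\infty(\R)$ be equal to $1$ on $[0,1]$. The functions
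$$u_n=M_n\zeta(n(\xi_1-n)),\qquad M_n^p=n^{1-p}e^{n^2/2},$$
are bounded in $W^{1,p}(X,\mu)$. The arc of the curve $\xi_2=\sin(e^{\xi_1})$ over $[n,n+1/n]$ has length at least $ce^n/n$, and on it the Gaussian density is at least $ce^{-n^2/2}$. Using $\rho\geq\rho^F$ with $F=\operatorname{span}\{Q\xi_1,Q\xi_2\}$, we get
$$\int_{\{G=0\}}\Phi_{p,\alpha}(|u_n|)\,d\rho\geq cn^{2\alpha-p}e^n\to\infty .\qedhere$$
\end{proof}

\subsection{Balls in Hilbert spaces}

Let $X$ be an infinite dimensional Hilbert space. Let $\{e_k\}$ be an orthonormal basis of $X$ with $Qe_k=\lambda_ke_k$ and $\lambda_1\geq\lambda_2\geq\dots$, and let $v_k=\sqrt{\lambda_k}e_k$. We write $x_k=\langle x,e_k\rangle_X$ and $\partial_k=\partial/\partial x_k$.

Let $\cO=B(x_0,r)$, with any center and any radius, and put $z=x-x_0$. Hypothesis \ref{hyp} holds with $G=(\|z\|^2-r^2)/2$. In this case $Z=Qz$ and $w^2=\sum\lambda_kz_k^2$, so that $\inf_Sw=0$. Nevertheless, the following Hardy inequality holds on the sphere.

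\begin{Proposition}
\label{pr:sphere}
For $1<p<\infty$ there is $C$ such that
$$\int_S\frac{|g|^p}{w^p}\,d\rho\leq C\int_S\big(|g|^p+|\nabla_Sg|_H^p\big)\,d\rho,\qquad g\in W^{1,p}(S,\rho).$$
\end{Proposition}
\begin{proof}
We may assume that $g\in C^1_b(X)$. The left hand side is then finite, by Theorem \ref{th:range} applied to $u=1$ with exponent $p+1$. We shall construct a tangent field of size $w$ whose divergence is positive where $w$ is small.

{\em Step 1: the field.} Fix an integer $m\geq p+2$, and define $c_0,\eps>0$ by $c_0=\min\{r^4,\lambda_mr^2\}$ and $\eps r^6=c_0/2$. Set
$$a_k=\min\{\lambda_k,\lambda_m\},\qquad\omega=\sum_ka_kz_k^2,\qquad b_k=\frac{\lambda_k}{\lambda_k+\eps\omega},\qquad\beta=\sum_kb_kz_k^2,$$
$$c_k=a_k\beta-\omega b_k,\qquad Y=\sum_{k\geq 1}c_kz_ke_k .$$
Then $\omega\approx w^2$. On $\overline\cO$ we have $0\leq\beta\leq r^2$ and $|c_k|\leq(r^2+1/\eps)\lambda_k$, and hence $|Y|_H\leq Cw$. Moreover
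$$\langle Y,Z\rangle_H=\sum_kc_kz_k^2=\omega\beta-\omega\beta=0 .$$
For $z\neq0$ the divergence is given by the series
$$\di Y=\sum_k\Big(c_k+z_k\partial_kc_k-\frac{c_kz_k^2}{\lambda_k}-\frac{c_kz_kx_{0,k}}{\lambda_k}\Big).$$
Since $d(\omega b_k)/d\omega=b_k^2$ and $db_k/d\omega=-b_k(1-b_k)/\omega$, we have
\begin{equation}
\label{dck}
z_k\partial_kc_k=2a_kb_k(1-b_k)z_k^2-\frac{2a_k^2z_k^2}{\omega}\sum_jb_j(1-b_j)z_j^2 .
\end{equation}
Therefore the series converges absolutely, the sum of the absolute values of its terms is bounded on $\overline\cO\setminus\{x_0\}$, and $\di Y$ is continuous there.

{\em Step 2: a lower bound.} Let $o(1)$ denote quantities that tend to $0$ as $\omega\to0$, uniformly on $S$. We estimate the four parts of $\di Y$ on $S$. Since $\omega b_k\leq\min\{\omega,\lambda_k/\eps\}$ and $\sum\lambda_k<\infty$,
$$\sum_kc_k\geq m\lambda_m\beta-o(1).$$
By \eqref{dck} and $\sum a_k^2z_k^2\leq\lambda_m\omega$,
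$$\sum_kz_k\partial_kc_k\geq-2\lambda_m\beta .$$
Next, $\sum_{k>m}z_k^2\geq r^2-\omega/\lambda_m$ and $\sum_{k>m}(\lambda_k+\eps\omega)z_k^2\leq\omega(1+\eps r^2)$. So the Cauchy--Schwarz inequality gives
$$-\sum_k\frac{c_kz_k^2}{\lambda_k}\geq-\beta r^2+\omega\sum_{k>m}\frac{z_k^2}{\lambda_k+\eps\omega}\geq-\beta r^2+\frac{r^4}{1+\eps r^2}-o(1).$$
The last part is bounded in absolute value by $C\sum|z_k||x_{0,k}|$. This is $o(1)$, because $z_k^2\leq\omega/a_k$ for each $k$ and the tails of the series are uniformly small.

We also have $\langle D_H\omega,Y\rangle_H=2\sum a_kc_kz_k^2$. This quantity is at most $2\lambda_m\beta\omega$, and its absolute value is at most $C\omega$. Put $\alpha=(p-1)/2$ and
$$\Lambda=\di Y-\alpha\,\langle D_H\omega,Y\rangle_H/\omega .$$
Then $\Lambda$ is bounded on $S$. Since $m-2-2\alpha\geq1$ and $0\leq\beta\leq r^2$,
\begin{equation}
\label{Lambda}
\Lambda\geq\beta(\lambda_m-r^2)+r^4-\eps r^6-o(1)\geq c_0/2-o(1).
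\end{equation}

{\em Step 3: integration by parts on $S$.} Let $\varphi=|g|^p\omega^{-\alpha}\eta_j(\omega)$, with $\eta_j$ as in \eqref{etak}. The components of $\varphi Y$ are Lipschitz on $\overline\cO$. The function
$$\psi=\langle D_H\varphi,Y\rangle_H+\varphi\di Y$$
is continuous and bounded on $\overline\cO$. Apply \eqref{parts} to the $k$-th component of $\varphi Y$, on a ball $B(x_0,r')$ with $r'\leq r$, and sum over $k$. Since $\langle Y,Z\rangle_H=0$, we get $\int_{B(x_0,r')}\psi\,d\mu=0$. Hence $\psi$ has zero integral on all thin shells $\{-t<G<0\}$.

Formula \eqref{density} expresses the weak convergence of finite measures on $\overline\cO$, so it holds for bounded continuous functions too. Therefore $\int_S\psi\,w^{-1}d\rho=0$. Now let $j\to\infty$. The factor $\eta_j'(\omega)\langle D_H\omega,Y\rangle_H$ is bounded and tends to $0$ pointwise, and $\omega^{-\alpha}w^{-1}\approx w^{-p}$ is $\rho$-integrable. By dominated convergence,
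$$\int_S|g|^p\Lambda\,\frac{d\rho}{\omega^\alpha w}=-p\int_S|g|^{p-2}g\,\langle\nabla_Sg,Y\rangle_H\,\frac{d\rho}{\omega^\alpha w}.$$
By \eqref{Lambda}, we have $\Lambda\geq c_0/4$ outside a set where $w$ is bounded away from $0$. Since $|Y|_H\leq Cw$, we obtain
$$\int_S\frac{|g|^p}{w^p}\,d\rho\leq C\int_S|g|^p\,d\rho+C\int_S\Big(\frac{|g|}{w}\Big)^{p-1}|\nabla_Sg|_H\,d\rho .$$
The statement follows from Young's inequality.
\end{proof}

\begin{Theorem}
\label{th:ball}
Let $\cO$ be an open ball in a separable Hilbert space, and let $S=\partial\cO$. The trace operator is bounded from $W^{1,1}(\cO,\mu)$ onto $L^1(S,\rho)$, and for $1<p<\infty$ it is bounded from $W^{1,p}(\cO,\mu)$ onto
$$\big(L^p(S,\rho),W^{1,p}(S,\rho)\big)_{1-1/p,p}.$$
For $p=2$ this space is the domain of $(I-L_S)^{1/4}$, where $-L_S$ is the self-adjoint operator in $L^2(S,\rho)$ associated with the form $\int_S|\nabla_Sg|_H^2\,d\rho$.
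\end{Theorem}
\begin{proof}
By Theorem \ref{th:range}, it suffices to show that $T_p\subset L^p(S,w^{1-p}\rho)$ for $p>1$. In finite dimensions $1/w$ is bounded on $S$ and there is nothing to prove. Otherwise let $v\in\cV_p$, integrate \eqref{two} over $S$, and apply Proposition \ref{pr:sphere} to $v(s)$ for a.e. $s$. This gives
$$\int_S|v(0)|^pw^{1-p}\,d\rho\leq C\|v\|_{\cV_p}^p .$$
The last statement follows from $W^{1,2}(S,\rho)=D((I-L_S)^{1/2})$ and \cite[\S1.18.10]{Tr}.
\end{proof}

We conclude with a smooth bounded convex set for which the weighted space in \eqref{rangeintro} is needed.

\begin{Example}
\label{ex:faces}
{\em Let $\phi\in C^2(\R)$ be even and convex, with $\phi''$ bounded, $\phi=0$ on $[-\frac12,\frac12]$ and $\phi(1)=1$. In an infinite dimensional Hilbert space set
$$G(x)=\sum_k\phi(x_k)+\phi(\|x\|/4)-1 .$$
The sum is locally finite and $\cO\subset B(0,4)$, so Hypothesis \ref{hyp} holds. On $B(e_n,\frac14)$ we have $G=\phi(x_n)-1$. In this ball, $S$ coincides with the hyperplane $\{x_n=1\}$ and $w=\phi'(1)\sqrt{\lambda_n}$ on it. On the hyperplane, $\rho$ is $d_n=(2\pi)^{-1/2}e^{-1/(2\lambda_n)}$ times the law of the remaining coordinates.

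Let $g_n(x)=\chi(4\|x-e_n\|)$. Then
$$\|g_n\|_{W^{1,p}(S,\rho)}^p\leq Cd_n,\qquad\int_Sg_n^p\,w^{1-p}\,d\rho\geq c\,\mu\big(B(0,\tfrac1{16})\big)\,d_n\,\lambda_n^{(1-p)/2}.$$
Let $p>1$. Since $\lambda_n\to0$, the closed graph theorem shows that $W^{1,p}(S,\rho)\not\subset L^p(S,w^{1-p}\rho)$. Hence some elements of $W^{1,p}(S,\rho)$ are not traces of functions in $W^{1,p}(\cO,\mu)$.}
\end{Example}

\begin{thebibliography}{99}

\bibitem{AMM} D. Addona, G. Menegatti, M. Miranda Jr., \textit{On integration by parts formula on open convex sets in Wiener spaces}, arXiv:1808.06825.

\bibitem{Boga} V.I. Bogachev, \textit{Gaussian Measures}, American Mathematical Society, Providence, 1998.

\bibitem{BPS} V.I. Bogachev, A.Yu. Pilipenko, A.V. Shaposhnikov, \textit{Sobolev functions on infinite-dimensional domains}, J. Math. Anal. Appl. {\bf 419} (2014), 1023--1044.

\bibitem{Caf} L.A. Caffarelli, \textit{Monotonicity properties of optimal transportation and the FKG and related inequalities}, Comm. Math. Phys. {\bf 214} (2000), 547--563.

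\bibitem{CLMN} V. Caselles, A. Lunardi, M. Miranda Jr., M. Novaga, \textit{Perimeter of sublevel sets in infinite dimensional spaces}, Adv. Calc. Var. {\bf 5} (2012), 59--76; arXiv:1102.3860.

\bibitem{CL} P. Celada, A. Lunardi, \textit{Traces of Sobolev functions on regular surfaces in infinite dimensions}, J. Funct. Anal. {\bf 266} (2014), 1948--1987. The numbering is that of arXiv:1302.2204.

\bibitem{CP} A. Cianchi, L. Pick, \textit{Optimal Gaussian Sobolev embeddings}, J. Funct. Anal. {\bf 256} (2009), 3588--3642.

\bibitem{CE} D. Cordero-Erausquin, \textit{Some applications of mass transport to Gaussian-type inequalities}, Arch. Ration. Mech. Anal. {\bf 161} (2002), 257--269.

\bibitem{FGP} M. Fathi, N. Gozlan, M. Prodhomme, \textit{A proof of the Caffarelli contraction theorem via entropic regularization}, arXiv:1904.06053.

\bibitem{FeoP} F. Feo, M.R. Posteraro, \textit{Logarithmic Sobolev trace inequalities}, arXiv:1101.3667.

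\bibitem{Feyel} D. Feyel, \textit{Hausdorff--Gauss measures}, in: Stochastic Analysis and Related Topics VII, Birkh\"auser, Boston, 2001, 59--76.

\bibitem{FP} D. Feyel, A. de La Pradelle, \textit{Hausdorff measures on the Wiener space}, Potential Anal. {\bf 1} (1992), 177--189.

\bibitem{Gag} E. Gagliardo, \textit{Caratterizzazioni delle tracce sulla frontiera relative ad alcune classi di funzioni in $n$ variabili}, Rend. Sem. Mat. Univ. Padova {\bf 27} (1957), 284--305.

\bibitem{HLRV} O. Herscovici, G.V. Livshyts, L. Rotem, A. Volberg, \textit{Stability and the equality case in the B-theorem}, arXiv:2305.17794.

\bibitem{Liv} G.V. Livshyts, \textit{On a conjectural symmetric version of Ehrhard's inequality}, arXiv:2103.11433.

\bibitem{MV} F. Maggi, C. Villani, \textit{Balls have the worst best Sobolev inequalities}, J. Geom. Anal. {\bf 15} (2005), 83--121.

\bibitem{Tal} M. Talagrand, \textit{Transportation cost for Gaussian and other product measures}, Geom. Funct. Anal. {\bf 6} (1996), 587--600.

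\bibitem{Tr} H. Triebel, \textit{Interpolation Theory, Function Spaces, Differential Operators}, North-Holland, Amsterdam, 1978.

\bibitem{Vil} C. Villani, \textit{Topics in Optimal Transportation}, American Mathematical Society, Providence, 2003.

\bibitem{WYZZZ} Z. Wang, J. Yu, F. Zhang, X. Zhang, S. Zhao, \textit{Sobolev spaces in infinite dimensions}, arXiv:2602.04136.

\bibitem{WZZ} Z. Wang, X. Zhang, S. Zhao, \textit{Extension of Sobolev functions on balls in infinite dimensions}, arXiv:2606.06229.

\end{thebibliography}
\end{document}
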